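\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mesh}{mesh}

\title{A short proof of the rigidity of GIETs and of foliations in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghazouani and Ulcigrai proved that, for almost every interval exchange transformation $T_0$ on four or five intervals, a topological conjugacy between $T_0$ and a $\mathcal C^3$ generalized interval exchange transformation (GIET) with vanishing boundary is a $\mathcal C^1$ diffeomorphism. They deduced that typical minimal foliations in genus two are rigid. We give a short proof, valid for all combinatorics of genus at most two and for GIETs of class $\mathcal C^r$, $r>2$.

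The proof rests on two elementary arguments. The monotonicity of the maximizer of a linearly tilted sequence replaces the theorem of Marmi, Moussa and Yoccoz on wandering intervals. A coupling argument for a transfer operator replaces the exponential decay of the dynamical partitions, the Schwarzian derivative and the approximation by Moebius maps.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article gives a new proof of the rigidity theorem of Ghazouani and Ulcigrai \cite{GU}. It takes from the literature only the classical theory of \emph{standard} interval exchanges, as listed in \S\ref{sec:facts}, and the ergodic theorems of Birkhoff and Oseledets.

\subsection{Geometric rigidity in genus two}
A dynamical system is \emph{geometrically rigid} if topological conjugacies to it, within a given class, are automatically differentiable. By the work of Herman \cite{He} and Yoccoz \cite{Yo}, Diophantine rotations are rigid among smooth circle diffeomorphisms. Equivalently, typical linear foliations of the torus are rigid. The analogue in genus two is the following.

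\begin{thma}[Rigidity of foliations, \cite{GU}]
Let $S$ be a closed orientable surface of genus two. For almost every linear foliation $\mathcal L$ on $S$ with two simple saddles, every topological conjugacy between $\mathcal L$ and an orientable $\mathcal C^3$ foliation with Morse singularities is transversally a $\mathcal C^1$ diffeomorphism.
\end{thma}

Minimal foliations are topologically conjugate to linear ones, and full measure for them is defined through this linear model (see \S\ref{sec:foliations}). Thus Theorem A says that almost every minimal foliation of this class is rigid.

\subsection{Rigidity result for GIETs}
The Poincar\'e maps of linear foliations are interval exchange transformations (IETs), and those of smooth foliations are generalized interval exchange transformations (GIETs). A GIET $T$ has a $\mathcal C^1$-conjugacy invariant, its \emph{boundary} $\mathcal B(T)$, which vanishes for IETs. Marmi, Moussa and Yoccoz \cite[\S1.2]{MMY3} asked whether, typically, it is the only obstruction to the smoothness of a conjugacy.

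\begin{thmb}[Rigidity of GIETs]
Let $\pi$ be an irreducible combinatorial datum of genus $g\le 2$. For Lebesgue-almost every IET $T_0$ with datum $\pi$ the following holds. If $T$ is a GIET of class $\mathcal C^r$, $r>2$, with $\mathcal B(T)=0$, and $T$ is topologically conjugate to $T_0$, then the conjugacy is a $\mathcal C^1$ diffeomorphism of $[0,1]$.
\end{thmb}

Every irreducible datum on $d=4$ or $d=5$ intervals has genus at most two, so the case $r=3$ contains the main theorem of \cite{GU}. We know of no other proof of that theorem. The H\"older continuity of the derivative of the conjugacy \cite{GU2} and the results of Berk and Trujillo for non-zero boundary \cite{BT} build on \cite{GU}. The recent work \cite{GGY} describes local conjugacy classes of analytic GIETs of bounded type.

\subsection{The strategy of the proof}
We must bound the Birkhoff sums of $f=\log DT$. We keep the dichotomy of \cite{GU}: either the renormalizations of $T$ satisfy \emph{a priori bounds} along a sequence of good times, or $f$ is \emph{shadowed} by a piecewise constant function with exponentially growing special Birkhoff sums. The series defining the shadow is that of \cite{GU}, and is related to the correction operators of \cite{MMY1}. The simplification lies in the treatment of the two cases.

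\subsubsection*{The divergent case}
In \cite{GU} this case is excluded by transferring to $T$ the estimates that Marmi, Moussa and Yoccoz \cite{MMY2} obtained from their theory of limit shapes. We use only one idea from \cite{MMY2}: changing the lengths of $T_0$ adds a linear function to the relevant Birkhoff sums, which should separate their maxima. We apply it directly to the finite sums along a tower. The position of the maximum is a monotone function of the added slope, so it is stable for most slopes (Lemma~\ref{lem:tilt}, similar in spirit to the isolation lemma of \cite{MVV}). It follows that some floor of the towers of $T$ has length bounded below at every level, which is impossible.

\subsubsection*{The recurrent case}
In \cite{GU} one proves successively that the dynamical partitions decay exponentially and that the renormalizations approach Moebius, affine and standard IETs. We observe instead that the non-linearity evolves under a positive linear operator, and prove in one step that this operator loses memory exponentially fast (Lemma~\ref{lem:coupling}). Probabilistic averaging of the non-linearity along towers appears in \cite{KS,KO,CS}, and invariant cones and coupling are standard tools for expanding maps \cite{Li,You}. A second use of the shadowing lemma then shows that the special Birkhoff sums of $f$ decay exponentially.

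\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:shadow} states the Diophantine condition and proves the dichotomy. Section~\ref{sec:convergence} treats the recurrent case. Theorem B is proved in Section~\ref{sec:rigidity} and Theorem A in Section~\ref{sec:foliations}. Section~\ref{sec:measure} shows that the Diophantine condition has full measure; it does not depend on Sections~\ref{sec:convergence}--\ref{sec:foliations}.

\section{Background material}\label{sec:background}

\subsection{Interval exchange transformations}
Let $\A$ be an alphabet of $d\ge2$ letters. A \emph{GIET of class} $\mathcal C^r$ is a bijection $T$ of $[0,1)$, with a partition of $[0,1)$ into intervals $I_\alpha$, $\alpha\in\A$, closed on the left, such that each $T|_{I_\alpha}$ extends to an increasing $\mathcal C^r$ diffeomorphism between closed intervals. Its \emph{combinatorial datum} $\pi$ records the order of the $I_\alpha$ and that of the $T(I_\alpha)$. We assume $\pi$ \emph{irreducible}: for $0<k<d$, the first $k$ letters of the two orders form different sets. An \emph{IET} is a GIET whose branches are translations. It is determined by $\pi$ and the vector $\lambda$ of lengths $\lambda_\alpha=|I_\alpha|$.

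Let $0=u_0<\dots<u_d=1$ be the endpoints of the $I_\alpha$, and $0=u_0'<\dots<u'_d=1$ those of their images. A \emph{connection} is a relation $T^m(u'_j)=u_i$ with $m\ge0$ and $0<i,j<d$.

Suspending an IET gives a surface of genus $g$ with $\kappa$ marked points, where $d=2g+\kappa-1$. Each $u_i$ is attached to a marked point $s(i)$: the points $u_0$ and $u_d$ are marked, and the forward leaf of any other $u_i$ runs into a marked point. These data depend only on $\pi$. The \emph{boundary} of a function $\varphi$ which extends continuously to each $\overline{I_\alpha}$ is the vector $B(\varphi)\in\R^\kappa$ given by
\[
B_s(\varphi)=\sum_{i:\,s(i)=s}\big(\varphi(u_i^+)-\varphi(u_i^-)\big),\qquad \varphi(0^-)=\varphi(1^+)=0 .
\]
We set
\[
f=\log DT,\qquad \eta=Df,\qquad \mathcal B(T)=B(f).
\]
Since $\sum_sB_s(f)=-\int_0^1\eta$, the condition $\mathcal B(T)=0$ implies $\int_0^1\eta=0$.

\subsection{Renormalization and special Birkhoff sums}
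From now on $T_0$ is an IET without connections and $T$ is a GIET of class $\mathcal C^2$ \emph{topologically conjugate} to it. This means that $T\circ h=h\circ T_0$ for an increasing homeomorphism $h$ of $[0,1]$ matching the two partitions. (A decreasing conjugacy is reduced to this case by conjugating $T$ with $x\mapsto1-x$.)

A step of Rauzy--Veech induction removes from the domain the shorter of the last interval and the last image interval, and takes the first return map. A step of Zorich induction is a maximal run of such steps of the same type. We apply Zorich induction to $T_0$ and transport everything to $T$ by $h$. At level $n$ we obtain the first return map $T^{(n)}$ of $T$ to an interval $I^{(n)}$. It is a GIET on intervals $I^{(n)}_\alpha$, with return times $q^{(n)}_\alpha$. The \emph{floors} $T^kI^{(n)}_\alpha$, $0\le k<q_\alpha^{(n)}$, partition $[0,1)$, and each lies in one of the $I_\beta$. We write $\mesh_n$ for the largest length of a floor.

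For $m\le n$, let $Q(m,n)_{\alpha\beta}$ be the number of visits of $I_\alpha^{(n)}$ to $I^{(m)}_\beta$ before its return to $I^{(n)}$. With $Z_n=Q(n,n+1)\in SL(d,\mathbb Z)$ we have $Q(m,n)=Z_{n-1}\cdots Z_m$. We put $Q(n,m)=Q(m,n)^{-1}$. Throughout, $\|\cdot\|$ is the sup norm or the associated operator norm.

Write $S_k\varphi=\sum_{0\le i<k}\varphi\circ T^i$. The \emph{special Birkhoff sum} $\varphi^{(n)}$ is the function on $I^{(n)}$ equal to $S_{q_\alpha^{(n)}}\varphi$ on $I_\alpha^{(n)}$. Thus $f^{(n)}=\log DT^{(n)}$ and
\begin{equation}\label{eq:sbs}
\|\varphi^{(n)}\|\le\|Q(m,n)\|\,\|\varphi^{(m)}\|\qquad(m\le n).
\end{equation}
A vector $v\in\R^\A$ is identified with the function equal to $v_\alpha$ on $I_\alpha$, so that $v^{(n)}=Q(0,n)v$. Its Birkhoff sums along corresponding orbits of $T$ and $T_0$ agree.

A \emph{column} of level $n$ is an orbit segment $x,\dots,T^{q^{(n)}_\alpha-1}x$ with $x\in I_\alpha^{(n)}$. A \emph{block} of level $n$ is one column or two consecutive columns. An initial segment of a column of level $j+1$ consists of at most $\|Z_j\|$ columns of level $j$, followed by a proper initial segment of another one. Iterating, we find that for every initial segment $x,\dots,T^{k-1}x$ of a block of level $n\ge1$,
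\begin{equation}\label{eq:decomp}
|S_k\varphi(x)|\le2\sum_{j<n}\|Z_j\|\,\|\varphi^{(j)}\| .
\end{equation}

\subsection{Distortion bounds}
Put $M=1+\|\eta\|$ and
\[
w_n=\sum_{0\le k<q^{(n)}_\alpha}DT^k\quad\text{on }I^{(n)}_\alpha .
\]
As the floors partition $[0,1)$, we have $\int_{I^{(n)}}w_n=1$. The chain rule $D\log DT^k=\sum_{i<k}(\eta\circ T^i)DT^i$ gives, on $I_\alpha^{(n)}$,
\begin{equation}\label{eq:dist}
|D\log DT^k|\le Mw_n\quad(0\le k\le q_\alpha^{(n)}),\qquad |Dw_n|\le Mw_n^2 .
\end{equation}
Hence $\log DT^k$ varies by at most $M$ on $I^{(n)}_\alpha$. In particular $\osc f^{(n)}\le M$, where $\osc$ denotes the largest oscillation on one of the intervals $I_\alpha^{(n)}$.

\subsection{Classical results on standard IETs}\label{sec:facts}
We use the following facts; a general reference is \cite{YoClay}.
\begin{itemize}
\item[(F1)] Almost every IET has no connections and is uniquely ergodic \cite{Ma,Ve}. If there are no connections, all forward and backward orbits are dense \cite{Ke}, and $Q(m,n)$ has positive entries for $n$ large in terms of $m$.
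\item[(F2)] The length vectors whose Rauzy--Veech induction begins with a given finite sequence of steps form an open simplex. Its vertices are the normalized rows of the corresponding matrix of visits. The itineraries of the columns depend only on these steps \cite{Ve}.
\item[(F3)] The boundary is invariant under induction: $B(\varphi^{(n)})=B(\varphi)$, up to relabelling the marked points. The space $H_n\subset\R^\A$ of piecewise constant functions on $I^{(n)}$ with zero boundary has dimension $2g$, and $Z_nH_n=H_{n+1}$ \cite[Proposition 3.2]{MMY3}.
\item[(F4)] On each Rauzy class, normalized Zorich induction has an ergodic invariant probability measure equivalent to Lebesgue measure, and $\log\|Z_0^{\pm1}\|$ is integrable \cite{Zo}. The Lyapunov exponents on $H_0$ are $\pm\theta_1,\dots,\pm\theta_g$, with $\theta_1>\theta_2\ge\dots\ge\theta_g>0$. The other $d-2g$ exponents vanish \cite{Ve2,Zo,Fo}.
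\end{itemize}

\section{Affine shadowing}\label{sec:shadow}

\subsection{The Diophantine condition}
Suppose that $H_k=E^s_k\oplus E^u_k$ is a splitting invariant under the matrices $Z_k$, with projections $P_k^s,P_k^u$. Define $G(n,k):H_k\to H_n$ by
\[
G(n,k)=Q(k,n)P^s_k\quad(k\le n),\qquad G(n,k)=-Q(k,n)P^u_k\quad(k>n).
\]
Let $E^{cs}$ be the space of $u\in\R^\A$ with $\|u^{(n)}\|\le e^{o(n)}$, and let $\one=(1,\dots,1)$. For $A\ge0$, the \emph{$A$-peak} of a finite real sequence $(y_k)$ is the set of indices $k$ such that $y_k\ge\max_jy_j-A$.

\begin{definition}[Diophantine condition]\label{def:DC}
An IET $T_0$ of genus $g\le2$ satisfies $(DC)$ if it has no connections, is uniquely ergodic, and has the following properties.
\begin{itemize}
\item[(i)] \emph{Growth.} The averages $\frac1n\sum_{k<n}\log\|Z_k\|$ have a finite limit, and $q_\alpha^{(n)}=e^{\theta_1n+o(n)}$ for every $\alpha$.
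\item[(ii)] \emph{Good times.} There are an invariant splitting as above, an integer $p\ge1$, constants $K,\delta>0$ and a set $\G\subset\mathbb N$ with a positive asymptotic density such that, for $n\in\G$, all entries of $Q(n,n+p)$ lie in $[2,K]$ and
\begin{equation}\label{eq:green}
\|G(n,k)\|\,\|Z_{k-1}\|\le Ke^{-\delta|n-k|}\qquad\text{for all }k\ge1 .
\end{equation}
\item[(iii)] \emph{Narrow peaks.} If $g=1$, then $\R^\A=\R\one\oplus E^{cs}$. If $g=2$, then $\R^\A=\R\one\oplus\R\chi\oplus E^{cs}$, where $\|\chi^{(n)}\|=e^{\theta_2n+o(n)}$. Moreover, for all large $n$, every block $x,\dots,T_0^{N-1}x$ of level $n$ and both signs, the $e^{\theta_2n/2}$-peak of $(\pm S_k\chi(x))_{0\le k<N}$ has diameter less than $\min_\alpha q_\alpha^{(n-1)}$.
\end{itemize}
\end{definition}

\begin{thm}[Full measure]\label{thm:measure}
Almost every IET of genus at most two satisfies $(DC)$.
\end{thm}

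This is proved in Section~\ref{sec:measure}. Until the end of Section~\ref{sec:rigidity} we assume that $T_0$ satisfies $(DC)$. By (i), $\|Z_n\|\le e^{o(n)}$. By \eqref{eq:green} at one fixed good time, $\|v^{(k)}\|$ grows exponentially for every non-zero $v\in E_0^u$. In particular,
\begin{equation}\label{eq:transverse}
E^u_0\cap E^{cs}=\{0\}.
\end{equation}

\subsection{The shadowing lemma}
The next lemma will be used twice, first with $a=0$ and then with $a>0$.

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $0\le a<\delta$ and suppose that $\osc f^{(n)}+\|\mathcal B(T)\|=O(e^{-an})$. Then there is $v\in E_0^u$ such that
\[
\|(f-v)^{(n)}\|=O(e^{-an})\ \text{ for }n\in\G,\qquad \|(f-v)^{(n)}\|\le e^{-an+o(n)}\ \text{ for all }n .
\]
\end{lemma}

\begin{proof}
The function $f^{(n)}$ is within $O(e^{-an})$ of a piecewise constant function, whose boundary is $O(e^{-an})$ by (F3). Only finitely many linear maps $B:\R^\A\to\R^\kappa$ occur. Hence there are $\omega_n\in H_n$ with $\|f^{(n)}-\omega_n\|=O(e^{-an})$, and we may take $\omega_0=0$. Summing over one step of the induction, as in \eqref{eq:sbs}, shows that the errors $e_k=\omega_k-Z_{k-1}\omega_{k-1}\in H_k$ satisfy
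\[
\|e_k\|\le C\|Z_{k-1}\|e^{-ak}.
\]
Define
\[
v=\sum_{k\ge1}Q(k,0)P^u_ke_k\in E_0^u .
\]
The series converges, by \eqref{eq:green} at one fixed good time. Since $\omega_n=\sum_{k=1}^nQ(k,n)e_k$, we have $\omega_n-v^{(n)}=\sum_{k\ge1}G(n,k)e_k$. For $n\in\G$ this gives
\[
\|\omega_n-v^{(n)}\|\le CK\sum_{k\ge1}e^{-\delta|n-k|}e^{-ak}=O(e^{-an}),
\]
which proves the first estimate. For general $n$, the last good time $m\le n$ is $n-o(n)$, because $\G$ has a positive density. So $\|Q(m,n)\|\le e^{o(n)}$ by (i), and \eqref{eq:sbs} gives the second estimate.
\end{proof}

\subsection{The dichotomy}
By \eqref{eq:dist}, the lemma always applies with $a=0$. We call the resulting vector $v$ the \emph{shadow} of $T$. If $v=0$ we say that $T$ is \emph{recurrent}, and we then have the \emph{a priori bounds}
\begin{equation}\label{eq:apriori}
\sup_{n\in\G}\|\log DT^{(n)}\|<\infty .
\end{equation}

\section{Convergence of renormalization in the recurrent case}\label{sec:convergence}

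\begin{thm}[Exponential convergence]\label{thm:conv}
Let $T$ be recurrent and of class $\mathcal C^r$, $r>2$, with $\mathcal B(T)=0$. Then $\|f^{(n)}\|$ tends to zero exponentially fast.
\end{thm}

\subsection{The transfer operator}
Let $m\le n$. For $x\in I^{(n)}$, let $\tau(x)$ be its return time to $I^{(n)}$ under $T^{(m)}$, and set $x_j=(T^{(m)})^jx$ and $J_j=D(T^{(m)})^j(x)$. For a function $\varphi$ on $I^{(m)}$ define
\[
L_{m,n}\varphi(x)=\sum_{0\le j<\tau(x)}\varphi(x_j)J_j .
\]
These operators are positive and preserve integrals, so they do not increase $L^1$ norms. They satisfy $L_{m,n}L_{l,m}=L_{l,n}$ and
\[
L_{m,n}w_m=w_n,\qquad L_{0,n}\eta=Df^{(n)} .
\]

Let $\K_n$ be the cone of positive functions $\varphi$ on $I^{(n)}$ which are $\mathcal C^1$ on each $I_\alpha^{(n)}$ and satisfy $|D\varphi|\le2Mw_n\varphi$. It contains $w_n$, by \eqref{eq:dist}. Since $\int w_n=1$, two values of $\varphi\in\K_n$ on the same $I_\alpha^{(n)}$ have ratio at most $e^{2M}$.

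\begin{lemma}[Coupling]\label{lem:coupling}
We have $L_{m,n}\K_m\subset\K_n$ for all $m\le n$. If $T$ is recurrent, there is $\varepsilon\in(0,1)$ such that, for $m\in\G$, $n=m+p$ and $\varphi\in\K_m$,
\[
L_{m,n}\varphi-\varepsilon\Big(\int\varphi\Big)w_n\in\K_n .
\]
\end{lemma}

\begin{proof}
Write $L=L_{m,n}$ and $\rho_j=w_m(x_j)J_j$, so that $\sum_j\rho_j=w_n(x)$. As $|Df^{(m)}|\le Mw_m$, the chain rule gives, for $\varphi\in\K_m$,
\begin{equation}\label{eq:cone}
\big|D\log(\varphi(x_j)J_j)\big|\le2M\rho_j+M\sum_{i<j}\rho_i\le M\big(w_n(x)+\rho_j\big).
\end{equation}
The right side is at most $2Mw_n(x)$, so $L\varphi\in\K_n$.

Now let $m\in\G$ and $n=m+p$. Then $\tau\le dK$, so \eqref{eq:apriori} gives $\Lambda^{-1}\le J_j\le\Lambda$ with $\Lambda$ independent of $m$. Also, the points $x_j$ visit every $I^{(m)}_\beta$ at least twice. Put $\Gamma=dK\Lambda^2e^{2M}$ and $c=\Gamma^{-2}$. We draw two consequences.

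First, for each $j$ there is $i\ne j$ with $x_i$ and $x_j$ in the same $I_\beta^{(m)}$, whence $\rho_j\le\Gamma\rho_i$. Therefore $\rho_j\le\frac{\Gamma}{\Gamma+1}w_n\le(1-c)w_n$, and \eqref{eq:cone} yields
\[
|DL\varphi|\le(2-c)Mw_nL\varphi .
\]

Second, $\Lambda^{-1}e^{-2M}\sup\varphi\le L\varphi\le dK\Lambda\sup\varphi$, so any two values of $L\varphi$ have ratio at most $\Gamma$. The same holds for $w_n=Lw_m$. Thus any two values of $L\varphi/w_n$ have ratio at most $\Gamma^2$. The mean of this function for the probability density $w_n$ is $\int\varphi$, so
\[
L\varphi\ge c\Big(\int\varphi\Big)w_n .
\]

Take $\varepsilon=c^2/3$ and $b=\varepsilon\int\varphi$. Then $bw_n\le\frac c3L\varphi$, so $L\varphi-bw_n\ge(1-\frac c3)L\varphi>0$. Using \eqref{eq:dist},
\[
|D(L\varphi-bw_n)|\le Mw_n\Big((2-c)L\varphi+\frac c3L\varphi\Big)=2Mw_n\Big(1-\frac c3\Big)L\varphi\le2Mw_n(L\varphi-bw_n).\qedhere
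\]
\end{proof}

\subsection{Decay of the non-linearity}
\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $\G$ has positive density, the number of disjoint windows $[m,m+p)$ with $m\in\G$ that fit in $[0,n)$ grows linearly in $n$. Let $\varphi\in\K_0$. In each window, Lemma~\ref{lem:coupling} converts a fraction $\varepsilon$ of the remaining mass into a multiple of $w_{m+p}$. Hence, for some constants $C,a_1>0$,
\[
L_{0,n}\varphi=b_nw_n+\varphi_n,\qquad b_n\in\R,\quad\varphi_n\in\K_n,\quad\int\varphi_n\le Ce^{-a_1n}\int\varphi .
\]
Integrating gives $b_n=\int\varphi-\int\varphi_n$, so $\|L_{0,n}\varphi-(\int\varphi)w_n\|_{L^1}\le2\int\varphi_n$.

Let $\psi$ be $\mathcal C^1$ on each $I_\alpha$, with $\int\psi=0$ and $\|\psi\|,\|D\psi\|\le R$. Then $\varphi=\psi+2R$ belongs to $\K_0$, and we obtain
\[
\|L_{0,n}\psi\|_{L^1}\le4CRe^{-a_1n}.
\]
The function $\eta$ has mean zero and is $\gamma$-H\"older on each $I_\alpha$ for some $\gamma>0$. By mollifying, for $0<t\le1$ we find $\psi$ as above with $R=O(1/t)$ and $\|\eta-\psi\|=O(t^\gamma)$. The choice $t=e^{-a_1n/2}$ gives
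\[
\osc f^{(n)}\le\|L_{0,n}\eta\|_{L^1}=O(e^{-an})\qquad\text{for some }a\in(0,\delta).
\]
As $\mathcal B(T)=0$, Lemma~\ref{lem:shadow} provides $v'\in E_0^u$ with $\|(f-v')^{(n)}\|\le e^{-an+o(n)}$. By \eqref{eq:apriori}, $Q(0,n)v'$ is bounded along $\G$. Hence $v'=0$.
\end{proof}

\section{Rigidity for GIETs}\label{sec:rigidity}
We show that exponential convergence makes the conjugacy $\mathcal C^1$, and then that $T$ is always recurrent.

\subsection{Regularity of the conjugacy}
The following is the Gottschalk--Hedlund argument, adapted to interval exchanges in \cite{MMY1,MMY3}. We include a proof.

\begin{proposition}[Convergence gives a $\mathcal C^1$ conjugacy]\label{prop:GH}
If $\|f^{(n)}\|$ tends to zero exponentially fast, then $h$ is a $\mathcal C^1$ diffeomorphism of $[0,1]$.
\end{proposition}

\begin{proof}
The series $\sum_j\|Z_j\|\,\|f^{(j)}\|$ converges. Every finite orbit segment lies in a block of high enough level, so it is the difference of two initial segments of that block. By \eqref{eq:decomp}, the sums $S_kf$ are uniformly bounded. The bounded function $\limsup_kS_kf$ therefore solves
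\begin{equation}\label{eq:cohom}
\psi=f+\psi\circ T .
\end{equation}
Let $\psi$ now denote its upper semicontinuous envelope on $(0,1)$. It still satisfies \eqref{eq:cohom} on $U=(0,1)\setminus\{u_1,\dots,u_{d-1}\}$, where $f$ is continuous and $T$ is a local homeomorphism. For the same reason, the oscillation $\Omega(x)$ of $\psi$ at the point $x$ satisfies $\Omega(Tx)=\Omega(x)$ for $x\in U$.

A semicontinuous function has a point of continuity, so for each $t>0$ the open set $\{\Omega<t\}$ is non-empty. Let $x\in(0,1)$. As there are no connections, either $T^kx\in U$ for all $k\ge0$, or $T^kx\in U$ for all $k<0$. This half-orbit is dense and $\Omega=\Omega(x)$ along it, so $\Omega(x)<t$. Thus $\psi$ is continuous on $(0,1)$. By irreducibility $T(0^+)$ and $T(1^-)$ lie in $(0,1)$, so \eqref{eq:cohom} shows that $\psi$ extends continuously to $[0,1]$.

Add a constant to $\psi$ so that $\int_0^1e^\psi=1$. By \eqref{eq:cohom}, the measure $e^\psi dx$ is $T$-invariant. By unique ergodicity it is the image of Lebesgue measure under $h$. Hence $h^{-1}(x)=\int_0^xe^\psi$.
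\end{proof}

\subsection{A priori bounds in genus two}
The next statement requires neither $\mathcal B(T)=0$ nor more than $\mathcal C^2$ regularity.

\begin{proposition}[The shadow vanishes]\label{prop:recurrent}
The map $T$ is recurrent.
\end{proposition}

\begin{proof}
By (iii), the shadow can be written $v=b\one+c\chi+u$ with $u\in E^{cs}$; if $g=1$ the term $c\chi$ is absent. By \eqref{eq:transverse} it suffices to show $b=c=0$. Lemma~\ref{lem:shadow} gives
\[
f=b\one+c\chi+\varphi,\qquad\|\varphi^{(n)}\|\le e^{o(n)} .
\]

\smallskip\noindent\emph{Step 1: $b=0$.}
Otherwise, since $\theta_1>\theta_2$, the term $bq_\alpha^{(n)}$ dominates $f^{(n)}$ for large $n$. Then $DT^{(n)}>1$ everywhere or $DT^{(n)}<1$ everywhere. This is impossible for a bijection of $I^{(n)}$.

\smallskip\noindent\emph{Step 2: if $c\neq0$, the sum of the derivatives along a block is comparable to its largest term.}
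Let $R_n$ be the smallest constant such that
\[
\sum_{0\le k<N}DT^k(x)\le R_n\max_{0\le k<N}DT^k(x)
\]
for every block $x,\dots,T^{N-1}x$ of level $n$. It is finite, as $N\le2\max_\alpha q_\alpha^{(n)}$. We claim that $R_n\le R_{n-1}+2^{-n}$ for large $n$.

Fix a block of level $n$, and let $\mathcal P$ be the $e^{\theta_2n/2}$-peak of $(\operatorname{sign}(c)S_k\chi(x))_{0\le k<N}$. We have $\log DT^k=cS_k\chi+S_k\varphi$, and $|S_k\varphi(x)|\le e^{o(n)}$ by \eqref{eq:decomp}, uniformly in the block. Hence, for large $n$,
\[
\frac{\sum_{k\notin\mathcal P}DT^k(x)}{\max_kDT^k(x)}\le e^{\theta_1n+o(n)}\exp\big(-|c|e^{\theta_2n/2}+e^{o(n)}\big)\le2^{-n}.
\]
By (iii), $\mathcal P$ is contained in a block of level $n-1$ lying inside the given block. Say that it starts at $T^ix$. Since $DT^{i+k}(x)=DT^k(T^ix)\,DT^i(x)$, we get
\[
\sum_{k\in\mathcal P}DT^k(x)\le R_{n-1}\max_{0\le k<N}DT^k(x).
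\]
This proves the claim, so $R=\sup_nR_n$ is finite.

\smallskip\noindent\emph{Step 3: $c=0$.}
Suppose not. By \eqref{eq:dist}, on $I_\alpha^{(n)}$ we have $DT^k\le e^M\mesh_n/|I_\alpha^{(n)}|$ for $0\le k<q^{(n)}_\alpha$. Step 2, applied to single columns, gives $w_n\le Re^M\mesh_n/|I_\alpha^{(n)}|$ on $I_\alpha^{(n)}$. Integrating,
\[
1\le dRe^M\mesh_n\qquad\text{for all }n .
\]
But the floors of $T$ are the images under $h$ of the floors of $T_0$, which have length at most $1/\min_\alpha q_\alpha^{(n)}$. As $h$ is uniformly continuous, $\mesh_n\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}
By Theorem~\ref{thm:measure} we may assume that $T_0$ satisfies $(DC)$. Then $T$ is recurrent by Proposition~\ref{prop:recurrent}. By Theorem~\ref{thm:conv}, $\|f^{(n)}\|$ decays exponentially, and Proposition~\ref{prop:GH} concludes the proof.\qed

\smallskip
The assumption $g\le2$ enters only through property (iii). In higher genus the shadow may have components along $\theta_3,\dots,\theta_g$, which our argument does not exclude.

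\section{Rigidity of foliations}\label{sec:foliations}

\subsection{Preliminaries}
We use the conventions of \cite{GU}. Following Levitt \cite{Le}, a foliation is of class $\mathcal C^3$ if its leaves are $\mathcal C^3$ and its holonomy maps between transverse arcs are $\mathcal C^3$ diffeomorphisms up to the endpoints. A singularity is \emph{Morse} if the nearby leaves are level sets of a Morse function. A \emph{linear} foliation is defined by a closed $1$-form. If $\Sigma$ is its singular set, it is locally determined up to isotopy by its class in $H^1(S,\Sigma;\R)$, and ``almost every'' refers to Lebesgue measure on that space. A minimal foliation is topologically conjugate to a linear one by means of an invariant transverse measure (see \cite{Ka}).

\subsection{Proof of Theorem A}
Let $J_0$ be an arc transverse to $\mathcal L$ with regular endpoints. For typical choices, the return map $T_0$ to $J_0$ is an IET of genus two, whose marked points are the two saddles and the two endpoints of $J_0$. Its lengths are local linear coordinates on $H^1(S,\Sigma\cup\partial J_0;\R)$. This space projects linearly onto $H^1(S,\Sigma;\R)$, and the fibres are parametrized by the transverse positions of the endpoints. By Fubini's theorem, for almost every $\mathcal L$ there are arbitrarily short arcs $J_0$ around a regular point for which $T_0$ satisfies $(DC)$.

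Let $\mathcal F$ be conjugate to $\mathcal L$ as in the statement. Choose $J_0$ so short that its image lies in a flow box of $\mathcal F$, and slide this image along the leaves onto a smooth transverse arc $J\simeq[0,1]$. The return map $T$ of $\mathcal F$ to $J$ is a $\mathcal C^3$ GIET, and the conjugacy induces a topological conjugacy $h$ between $T_0$ and $T$.

We check that $\mathcal B(T)=0$. Let $F$ be a Morse first integral near a saddle. Transporting $F$ along a separatrix $\sigma$ gives a local coordinate $F_\sigma$ on $J$, near the first point $x_\sigma$ where $\sigma$ meets $J$. Put $a_\sigma=\log|DF_\sigma(x_\sigma)|$. The leaves which follow an incoming separatrix $\sigma$ and then an outgoing one $\sigma'$ satisfy $F_{\sigma'}\circ T=F_\sigma$. So the corresponding one-sided limit of $f$ at $x_\sigma$ is $a_\sigma-a_{\sigma'}$. Each separatrix has two sides, and thus appears in one right limit and one left limit. The boundary at the saddle is therefore zero.

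At an endpoint of $J$, take for $F$ the first integral extending the coordinate of $J$, and for $\sigma,\sigma'$ the incoming and outgoing half-leaves. The three limits involved are $a_\sigma$ and $-a_{\sigma'}$ on one side and $a_\sigma-a_{\sigma'}$ on the other. They cancel as well.

By Theorem B, $h$ is a $\mathcal C^1$ diffeomorphism. Every non-singular point lies on a leaf that meets the interior of $J$, so holonomy carries this regularity to all transverse arcs.\qed

\section{Full measure of the Diophantine condition}\label{sec:measure}
We prove Theorem~\ref{thm:measure} for a fixed Rauzy class. Unique ergodicity and the absence of connections are given by (F1).

\subsection{Growth and good times}
As in \cite{GU}, we work on the natural extension of Zorich induction, where $Z_k$ and $H_k$ are defined for all $k\in\mathbb Z$. It suffices to check (i) and (ii) at almost every point of this extension.

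By (F4) and the two-sided Oseledets theorem (see \cite[Chapter 4]{Vi}), there is almost surely an invariant splitting $H_k=E_k^s\oplus E_k^u$ with the following properties. The norms of $P^s_k$, $P^u_k$ and $Z_k$ are at most $e^{o(|k|)}$. The norm of $Q(k,0)$ is at most $e^{-\theta_g|k|+o(|k|)}$ on $E_k^s$ as $k\to-\infty$, and on $E^u_k$ as $k\to+\infty$. So, with $\delta=\theta_g/2$, the measurable function
\[
\Phi=\sup_{k\in\mathbb Z}e^{\delta|k|}\|G(0,k)\|\,\|Z_{k-1}\|
\]
is finite almost everywhere. By (F1), all entries of $Q(0,p)$ are at least $2$ for large $p$. We can therefore fix $p$ and $K$ so that, on a set of positive measure, $\Phi\le K$ and all entries of $Q(0,p)$ lie in $[2,K]$. Let $\G$ be the set of times at which the orbit visits this set. Birkhoff's theorem gives (ii) and the first part of (i).

Next, $\max_\alpha q_\alpha^{(n)}=\|Q(0,n)\|=e^{\theta_1n+o(n)}$. If $m=n-o(n)$ is the last good time not exceeding $n-p$, then $Q(m,n)$ has positive entries, so $\min_\alpha q^{(n)}_\alpha\ge\max_\alpha q_\alpha^{(m)}$. This completes the proof of (i).

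\subsection{The second exponent}
By (F4), the vectors with exponent less than $\theta_1$ form a hyperplane $V$. Let $\lambda_\alpha^{(n)}\le1/q_\alpha^{(n)}$ be the lengths at level $n$ for $T_0$. For $u\in V$,
\[
\langle\lambda,u\rangle=\sum_\alpha\lambda^{(n)}_\alpha u^{(n)}_\alpha\longrightarrow0 .
\]
Hence $V=\lambda^\perp$ and $\R^\A=\R\one\oplus V$. If $g=1$, then $V=E^{cs}$ and (iii) holds.

Let $g=2$. Then $E^{cs}$ is a hyperplane of $V$, and all other vectors of $V$ have exponent $\theta_2$. The space $\lambda^\perp$ is spanned by the centred indicator functions
\[
\chi_\beta=1_{I_\beta}-\lambda_\beta\one,\qquad\beta\in\A .
\]
So one of them has exponent $\theta_2$, and we take it as $\chi$. It remains to control its peaks.

\subsection{Narrow peaks}
\begin{lemma}[Tilting]\label{lem:tilt}
Let $a_0,\dots,a_{N-1}$ be real numbers and $t>0$. There is a function $W\ge0$ on $\R$, with $\int_\R W\le2tN$, such that for all $s\in\R$ and $A\ge0$ the $A$-peak of $(a_k-ks)_{0\le k<N}$ has diameter at most $W(s)+2A/t$.
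\end{lemma}

\begin{proof}
Let $k_*(s)$ be the least index maximizing $a_k-ks$. Let $k$ be in the $A$-peak for $s$, and let $k'=k_*(s')$. Adding the inequalities
\[
a_k-ks\ge a_{k'}-k's-A,\qquad a_{k'}-k's'\ge a_k-ks'
\]
gives $(k'-k)(s'-s)\le A$. With $A=0$, this shows that $k_*$ is non-increasing. With $s'=s\pm t$, it shows that
\[
k_*(s+t)-A/t\le k\le k_*(s-t)+A/t .
\]
Take $W(s)=k_*(s-t)-k_*(s+t)$. A jump of $k_*$ of size $j$ contributes $2tj$ to $\int W$, and the sizes of the jumps add up to $N-1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:measure}]
Fix $\pi$, a letter $\beta$, a sign, a level $n$ and a \emph{type} of block, that is, the one or two letters labelling its columns. Partition the length vectors, up to a null set, according to their first $n$ Zorich steps. An atom $\Delta$ of this partition is specified by finitely many Rauzy--Veech steps: those making up the $n$ runs, and the next one, which shows that the last run is maximal. By (F2), $\Delta$ is a simplex. Moreover, for $\lambda\in\Delta$, the closure of $\Delta$ contains the normalized rows of the matrix $Q(0,n+1)$ of $\lambda$.

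On $\Delta$, the itinerary of a block of the given type is a fixed word of some length $N$. Along such a block,
\[
\pm S_k\chi_\beta=a_k-ks,\qquad s=\pm\lambda_\beta,
\]
where $\pm a_k$ counts the occurrences of $\beta$ among the first $k$ letters. The point is that \emph{the $a_k$ do not depend on $\lambda\in\Delta$}.

Let $\ell$ be the length of the range of $s$ on $\Delta$. Under normalized Lebesgue measure on $\Delta$, the variable $s$ has density at most $d/\ell$. Indeed, by convexity $\overline\Delta$ contains the two cones joining any slice $\{s=\mathrm{const}\}$ to points where $s$ is minimal and maximal. Their total normalized volume is $\ell/(d-1)$ times the density at that slice.

Apply Lemma~\ref{lem:tilt} with $t=\ell e^{-\theta_2n/4}$. The mean of $W(s)$ on $\Delta$ is at most $2dNe^{-\theta_2n/4}$. By Markov's inequality,
\begin{equation}\label{eq:W}
W(s)\le Ne^{-\theta_2n/8}
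\end{equation}
outside a proportion $2de^{-\theta_2n/8}$ of $\Delta$. This bound is the same for every atom and is summable in $n$. There are only $2d(d+d^2)$ choices of letter, sign and type. By the Borel--Cantelli lemma, for almost every $\lambda$, inequality \eqref{eq:W} holds for all these choices and all large $n$.

Fix such a $\lambda$, satisfying also the conclusions of the two previous subsections, and let $\chi=\chi_\beta$ be the vector chosen there. Comparing the $\beta$-coordinate of $\lambda$ with those of the normalized rows of $Q(0,n+1)$, we find
\[
\ell\ge\max_\alpha\Big|\frac{Q(0,n+1)_{\alpha\beta}}{q_\alpha^{(n+1)}}-\lambda_\beta\Big|=\max_\alpha\frac{|\chi_\alpha^{(n+1)}|}{q_\alpha^{(n+1)}}=e^{(\theta_2-\theta_1)n+o(n)} .
\]
Also $N\le e^{\theta_1n+o(n)}$. By Lemma~\ref{lem:tilt} with $A=e^{\theta_2n/2}$, the peak in (iii) has diameter at most
\[
Ne^{-\theta_2n/8}+\frac{2e^{3\theta_2n/4}}{\ell}\le e^{(\theta_1-\theta_2/8)n+o(n)} .
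\]
For large $n$ this is less than $\min_\alpha q_\alpha^{(n-1)}=e^{\theta_1n+o(n)}$, which proves (iii).
\end{proof}

\end{document}
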